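\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Cl}{\textup{Cl}}
\newcommand{\DivCl}{\textup{DivCl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\term}[1]{\textbf{\textup{#1}}}

\title[Elasticity of Power Series over Arbitrary Orders]{Elasticity and Sets of Lengths in Rings of Formal Power Series over an Arbitrary Order}
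\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the elasticity of $R[[x_1,\dots,x_n]]$ for every order $R$ in a number field and every $n\geq 1$. If $R$ is maximal, or if $n=1$ and $R$ is ideal-preserving with radical conductor ideal, then this ring has the same sets of lengths as $R$, and its elasticity is given by a variant of the Davenport constant. In every other case, each finite nonempty set of integers greater than one is a set of lengths. In particular, $R[[x]]$ is half-factorial exactly when $R$ is half-factorial with radical conductor ideal. The obstructions to finite elasticity are proved for all Noetherian domains in one variable, and for all integral domains in two or more variables.
\end{abstract}

\maketitle

\section{Introduction}

Lengths of factorizations in a ring of algebraic integers are governed by the class group. Carlitz \cite{carlitz} showed that such a ring is a half-factorial domain (HFD) exactly when its class number is at most two. More generally, its elasticity $\rho$ is half the Davenport constant of the class group whenever that group is nontrivial \cite{narkiewicz}. For a non-maximal order $R$ with integral closure $\Rbar$, the conductor ideal $I=(R:\Rbar)$ also plays a part. Halter-Koch \cite{hk} characterized the orders of finite elasticity, and Rago \cite{rago} the half-factorial ones. Kettinger and Moles computed $\rho(R)$ when $I$ is prime in $\Rbar$ \cite{km1} and for further families with primary conductor \cite{km2}.

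Adjoining a variable can change matters considerably. Coykendall proved that $R[x]$ can be an HFD only if $R$ is integrally closed \cite{co1}, and yet that $\bZ[\sqrt{-3}][[x]]$ is an HFD \cite{co2}. Malcolmson and Okoh \cite{mo} found domains for which $R[[x]]$ is an HFD and $R[[x,y]]$ is not.

The work closest to ours is that of Coykendall and Moles \cite{cm}. Their main theorem \cite[Theorem 4.5]{cm} gives $\rho(R[[x]])=\rho(\Rbar[[x]])$ when $I$ is radical and $R$ is an \emph{associated} order, meaning that $\Rbar=R\cdot U(\Rbar)$. They deduce that $R[[x]]$ is an HFD for every half-factorial order with radical conductor, and they exhibit a half-factorial cubic order for which it is not. Moles and Swanson \cite{ms} have since studied when one power series ring is an associated subring of another, with applications to the half-factoriality of $R[[x]]$.

In this paper we remove both hypotheses on $R$, allow any number $n\geq1$ of variables, and compute the elasticity itself. We will call an order \emph{prime-sharing} if $I$ is radical and distinct primes of $\Rbar$ have distinct contractions to $R$. Our main result, Theorem \ref{main}, gives
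\[
\rho(R[[x_1,\dots,x_n]])=
\begin{cases}
\max\{1,D^*(R)/2\} & \text{if $R=\Rbar$, or if $n=1$ and $R$ is prime-sharing,}\\
\infty & \text{otherwise,}
\end{cases}
\]
where $D^*(R)$ is a variant of the Davenport constant of $\Cl(R)$. In the first case the power series ring has exactly the same sets of lengths as $R$. In the second, every finite nonempty set of integers greater than one is a set of lengths. It follows that the hypotheses of Coykendall and Moles are also necessary for $\rho(R[[x]])=\rho(\Rbar[[x]])$, and that $R[[x]]$ is never an HFD when $I$ is non-radical.

In the second section, we define the prime-sharing property for arbitrary domains and characterize it for orders. In the third, we compute the elasticity of a prime-sharing order, extending the formula of \cite{km1}. The fourth section carries this computation over to $R[[x]]$.

The fifth and sixth sections treat the remaining cases and use no number theory. We show that all of the sets above occur as sets of lengths in two or more variables over \emph{any} domain which is not integrally closed, and in one variable over \emph{any} Noetherian domain which is not prime-sharing. These are power series counterparts of the theorem of \cite{co1}. The last section assembles the main theorem and gives consequences and examples.

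\section{Prime-Sharing Orders}

We begin with notation. For a domain $T$, we write $U(T)$ for its unit group, $\overline{T}$ for its integral closure, and $\Cl(T)$ for the group of invertible fractional ideals modulo principal ones. If $\fq$ is a prime of $T$ and $N$ is a $T$-module or $T$-algebra, then $N_\fq=(T\setminus\fq)^{-1}N$.

The \term{set of lengths} $\ell_T(f)$ of a nonzero nonunit $f$ consists of all $m$ such that $f$ is a product of $m$ irreducibles. We write $\cL(T)$ for the collection of these sets. For atomic $T$, the \term{elasticity} $\rho(T)$ is the supremum of the ratios $m/m'$ with $m$ and $m'$ in a common set of lengths. The same notation is used for monoids. We say that $\cL(T)$ is \term{full} if it contains every finite nonempty subset of $\{2,3,4,\dots\}$. For atomic $T$, this forces $\rho(T)=\infty$.

A nonempty sequence in an abelian group $G$ is a \term{minimal zero-sum sequence} if its sum is zero and no proper nonempty subsequence has sum zero. For finite $G$, the Davenport constant $D(G)$ is the greatest length of such a sequence.

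\begin{definition}
A domain $R$ is \term{prime-sharing} if $P\subseteq R_{R\cap P}$ for every maximal ideal $P$ of $\Rbar$.
\end{definition}

With $\fm=R\cap P$, this inclusion says that $P\Rbar_\fm=P\Rbar_\fm\cap R_\fm=\fm R_\fm$. Thus $R$ is prime-sharing exactly when, for every maximal ideal $\fm$ of $R$, the ring $\Rbar_\fm$ is local with maximal ideal $\fm R_\fm$. Pairs of rings with a common maximal ideal of this kind were studied by Anderson and Dobbs \cite{ad}. For orders, the definition agrees with the one in the introduction.

\begin{theorem}\label{sharing}
Let $R$ be an order in a number field with conductor ideal $I$. The following are equivalent.
\begin{enumerate}
\item $R$ is prime-sharing.
\item $I$ is a radical ideal of $\Rbar$, and distinct primes of $\Rbar$ have distinct contractions to $R$.
\item $I=P_1\cdots P_s$ for distinct primes $P_i$ of $\Rbar$, where $s\geq0$, and there are subfields $k_i$ of $l_i:=\Rbar/P_i$ such that $R=\{\alpha\in\Rbar : \alpha+P_i\in k_i\text{ for all }i\}$.
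\end{enumerate}
\end{theorem}

\begin{proof}
Assume Condition 1. Let $P$ be a maximal ideal of $\Rbar$ and $\fm=R\cap P$. Since $P\Rbar_\fm=\fm R_\fm$, the prime $P$ is determined by $\fm$. Also $P\Rbar_\fm\subseteq(R_\fm:\Rbar_\fm)=I_\fm$, so $P^2\nmid I$. Thus $1\implies2$.

Assume Condition 2 and write $I=P_1\cdots P_s$. Then $I$ is the intersection of the distinct maximal ideals $R\cap P_i$. By the Chinese Remainder Theorem, $R/I$ is the subring $\prod k_i$ of $\Rbar/I=\prod l_i$, where $k_i=R/(R\cap P_i)$. Thus $2\implies3$.

Finally, assume Condition 3 and let $P$ be a maximal ideal of $\Rbar$. Choose $\epsilon\in\Rbar$ congruent to $1$ modulo $P$ and to $0$ modulo each $P_i\neq P$. Then $\epsilon\in R\setminus P$ and $\epsilon P\subseteq I\subseteq R$. Thus $3\implies1$.
\end{proof}

In the language of \cite[Theorem 2.5]{cm}, these are the ideal-preserving orders with radical conductor. Their relation to associated orders is the following.

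\begin{lemma}\label{assoc}
\cite[Theorems 2.5, 2.7, and 2.17]{cm} An order $R$ is associated with radical conductor ideal if and only if it is prime-sharing and $|\Cl(R)|=|\Cl(\Rbar)|$.
\end{lemma}

\begin{example}\label{quadratic}
The order $R=\bZ+f\Rbar$ in a quadratic field has conductor $f\Rbar$ and exactly one prime above each rational prime dividing $f$. It is therefore prime-sharing if and only if $f$ is a product of distinct inert primes.
\end{example}

\section{Results for $R$}

Throughout this section and the next, $R$ is a prime-sharing order in a number field $K$, with the notation of Condition 3 in Theorem \ref{sharing}. We write $G=\Cl(R)$ additively.

\begin{definition}\label{dstar}
For $1\leq i\leq s$, let $H_i$ be the kernel of $\Cl(R)\to\Cl(R+IP_i^{-1})$. Call the index $i$ \term{principal} if $P_i=\alpha\Rbar$ for some $\alpha\in R$. We define $D^*(R)$ to be the largest value of $r+e$, where $0\leq e\leq r$, for which there are a minimal zero-sum sequence $g_1,\dots,g_r$ in $G$ and distinct principal indices $i_1,\dots,i_e$ with $g_j\in H_{i_j}$ for $1\leq j\leq e$.
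\end{definition}

Clearly $D(G)\leq D^*(R)\leq D(G)+s$. To connect this invariant with factorization, we replace $R$ by a combinatorial monoid. This is a version of the $T$-block monoid construction of \cite{ghk}, which is applied to seminormal domains in \cite{gkr}. We give the details because they will be needed again for power series.

Let $\cP$ be the set of maximal ideals of $\Rbar$ not dividing $I$, and let $W_i=l_i^\times/k_i^\times$, written additively. Let $v_i$ be the valuation at $P_i$, and fix $\pi_i\in P_i\setminus P_i^2$. For $\alpha\in K^\times$, let $w_i(\alpha)\in W_i$ be the class of the residue of $\alpha\pi_i^{-v_i(\alpha)}$. We obtain a homomorphism
\[
\partial:K^\times\to\Delta:=\bZ^{(\cP)}\oplus\bigoplus_{i=1}^s(\bZ\oplus W_i),\qquad
\partial\alpha=\big((v_Q(\alpha))_{Q\in\cP},\ (v_i(\alpha),w_i(\alpha))_i\big).
\]
By Condition 3 of Theorem \ref{sharing},
\begin{equation}\label{effective}
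\alpha\in R\iff\partial\alpha\in\Delta^+:=\bN_0^{(\cP)}\oplus\bigoplus_{i=1}^s\big(\{(0,0)\}\cup(\bN\times W_i)\big).
\end{equation}
In particular, the kernel of $\partial$ is $U(R)$.

The localization of $R$ at $R\cap Q$ is $\Rbar_Q$ for $Q\in\cP$, and its localization at $R\cap P_i$ is the preimage of $k_i$ in $\Rbar_{P_i}$. Hence $\Delta=\bigoplus_\fm K^\times/U(R_\fm)$, where $\fm$ runs over the maximal ideals of $R$. This is the group of invertible fractional ideals of $R$ \cite[Proposition I.12.6]{neukirch}, so $\Delta/\partial K^\times=G$.

Passing from $R$ to $R+IP_i^{-1}$ replaces $k_i$ by $l_i$, and so replaces $\Delta$ by $\Delta/W_i$. Thus $H_i$ is the image of $W_i$ in $G$, and $G/(H_1+\dots+H_s)\cong\Cl(\Rbar)$. We use a subscript $i$ to mark an element of the $i$th summand, and we let $\gamma_i\in G$ be the class of $(1,0)_i$. By \eqref{effective}, the index $i$ is principal exactly when some $(1,w)_i$ lies in $\partial K^\times$, that is, when $\gamma_i\in H_i$.

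Now define
\[
\Theta=\bN_0^{(G)}\oplus\bigoplus_{i=1}^s\big(\{(0,0)\}\cup(\bN\times H_i)\big),
\]
and write $\langle g\rangle$ for the basis element of $\bN_0^{(G)}$ belonging to $g\in G$. Let $\sigma:\Theta\to G$ be the homomorphism with $\sigma\langle g\rangle=g$ and $\sigma(m,h)_i=m\gamma_i+h$. The monoid we want is $\cB=\sigma^{-1}(0)$.

\begin{lemma}\label{primes}
\cite[Corollary 2.11.16]{ghk} Every class in the class group of an order in a number field contains infinitely many invertible prime ideals.
\end{lemma}

\begin{lemma}\label{transfer}
$\cL(R)=\cL(\cB)$.
\end{lemma}

\begin{proof}
Define $\beta:\Delta^+\to\Theta$ by sending $Q\in\cP$ to $\langle g\rangle$, where $g$ is the class of $Q$, and $(m,w)_i$ to $(m,h)_i$, where $h$ is the image of $w$ in $H_i$. Then $\sigma\beta(\delta)$ is the class of $\delta$, and only $0$ maps to $0$ under $\beta$. By Lemma \ref{primes}, $\beta$ is surjective.

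We claim that any decomposition $\beta(\delta)=\theta_1+\theta_2$ lifts to a decomposition $\delta=\delta_1+\delta_2$ in $\Delta^+$ with $\beta(\delta_j)=\theta_j$. This is clear on $\bN_0^{(\cP)}$. Suppose that $\beta(m,w)_i=(m_1,h_1)_i+(m_2,h_2)_i$. If $m_1$ or $m_2$ is zero, then that summand is zero and there is nothing to do. Otherwise, choose $w'\in W_i$ with image $h_1$, and use $(m_1,w')_i+(m_2,w-w')_i$. This proves the claim.

If $\theta_1,\theta_2\in\cB$, then $\delta_1$ and $\delta_2$ have class zero, so by \eqref{effective} they come from elements of $R$. Therefore $\beta\partial$ maps $R\setminus\{0\}$ onto $\cB$ and sends precisely the units to $0$, and every decomposition of $\beta\partial\alpha$ in $\cB$ comes from a factorization of $\alpha$ in $R$. It follows that $\alpha$ is irreducible if and only if $\beta\partial\alpha$ is, and that $\ell_R(\alpha)=\ell_\cB(\beta\partial\alpha)$.
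\end{proof}

\begin{theorem}\label{formula}
Let $R$ be a prime-sharing order in a number field. Then
\[\rho(R)=\max\{1,D^*(R)/2\}.\]
\end{theorem}

\begin{proof}
By Lemma \ref{transfer} we may work in $\cB$. Every element of $\Theta$ is a sum of elements $\langle g\rangle$ and $(1,h)_i$, which we call letters. Give weight $2$ to $\langle0\rangle$ and to the letters $(1,h)_i$ with $i$ principal, and give weight $1$ to all other letters. This defines an additive function on $\Theta$. No letter of weight $1$ lies in $\cB$, so every nonzero element of $\cB$ has weight at least $2$.

Let $\theta\neq\langle0\rangle$ be irreducible in $\cB$. Then $\langle0\rangle$ does not occur in $\theta$. If $i$ is principal, the component $(m,h)_i$ of $\theta$ has $m\leq1$, since otherwise $(1,-\gamma_i)_i\in\cB$ would be a proper summand of $\theta$. Write $\theta$ as a sum of $r$ letters, $e$ of which have weight $2$. The images of the $r$ letters under $\sigma$ form a minimal zero-sum sequence. The letters of weight $2$ belong to distinct principal indices $i$, and their images lie in $\gamma_i+H_i=H_i$. Hence $\theta$ has weight $r+e\leq D^*(R)$.

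All irreducibles thus have weight between $2$ and $\max\{2,D^*(R)\}$. Comparing weights in two factorizations of one element gives $\rho(R)\leq\max\{1,D^*(R)/2\}$.

For the reverse inequality, choose $g_1,\dots,g_r$ and $i_1,\dots,i_e$ attaining $D^*(R)$, and put
\[
\theta_\pm=\sum_{j\leq e}(1,\pm g_j-\gamma_{i_j})_{i_j}+\sum_{j>e}\langle\pm g_j\rangle\in\cB.
\]
Since the $i_j$ are distinct, the only summands of $\theta_\pm$ in $\Theta$ are the subsums of this expression. By minimality of the sequence, $\theta_+$ and $\theta_-$ are irreducible in $\cB$. On the other hand,
\[
\theta_++\theta_-=\sum_{j\leq e}2\,(1,-\gamma_{i_j})_{i_j}+\sum_{j>e}\big(\langle g_j\rangle+\langle-g_j\rangle\big)
\]
is a sum of $2e+(r-e)=D^*(R)$ nonzero elements of $\cB$. Hence $\rho(R)\geq D^*(R)/2$.
\end{proof}

For $s=0$ this is the theorem of \cite{narkiewicz}, and for $s=1$ it is \cite[Theorem 3.2]{km1}. Pairing a sequence with its negative is the device used in both.

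\section{Results for $R[[x]]$}

We now show that the same monoid $\cB$ describes $R[[x]]$. As in \cite{cm}, the starting point is Claborn's theorem on the divisor class group of a power series ring over a regular domain, which we state in the form we need.

\begin{lemma}\label{claborn}
\cite{claborn} Let $T$ be a Dedekind domain. Then $B=T[[x_1,\dots,x_n]]$ is a Krull domain, and the map $Q\mapsto QB$ on height one primes induces an isomorphism $\Cl(T)\to\DivCl(B)$.
\end{lemma}

\begin{theorem}\label{same}
Let $R$ be a prime-sharing order in a number field, and assume that $n=1$ or $R=\Rbar$. Then $\cL(R[[x_1,\dots,x_n]])=\cL(R)$.
\end{theorem}

\begin{proof}
Put $A=R[[x_1,\dots,x_n]]$ and $B=\Rbar[[x_1,\dots,x_n]]$, and let $K'$ be their common quotient field. Indices $i$ occur only when $R\neq\Rbar$, in which case there is a single variable $x$. The ideal $P_iB=P_i[[x]]$ is then a height one prime, and the localization of $B$ at this prime has uniformizer $\pi_i$ and residue field $l_i((x))$. Let $\cP'$ be the set of height one primes of $B$ other than the $P_iB$, and let $W_i'=l_i((x))^\times/k_i((x))^\times$.

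Define $\Delta'$, $(\Delta')^+$, and $\partial':(K')^\times\to\Delta'$ as in the previous section, using $\cP'$ and $W_i'$ in place of $\cP$ and $W_i$. An element of $B$ lies in $A$ exactly when, for each $i$, its reduction modulo $P_iB$ lies in $k_i[[x]]=l_i[[x]]\cap k_i((x))$. As $B$ is a Krull domain, we get
\begin{equation}\label{effective ps}
f\in A\iff\partial'f\in(\Delta')^+\qquad\text{for all }f\in(K')^\times.
\end{equation}

Let $G'$ be the cokernel of $\partial'$. The maps $Q\mapsto QB$ and $W_i\to W_i'$ give a homomorphism $\Delta\to\Delta'$ which takes $\partial\alpha$ to $\partial'\alpha$ for $\alpha\in K^\times$. It therefore induces a homomorphism $G\to G'$. Forgetting the coordinates in $W_i$ and $W_i'$ yields a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&\big(\bigoplus W_i\big)/\partial U(\Rbar)&\to&G&\to&\Cl(\Rbar)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
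0&\to&\big(\bigoplus W_i'\big)/\partial'U(B)&\to&G'&\to&\DivCl(B)&\to&0.
\end{array}
\]
The right vertical map is an isomorphism by Lemma \ref{claborn}. If $R=\Rbar$, both groups on the left vanish. Otherwise, we have
\[
W_i'=W_i\oplus Z_i,\quad\text{where }Z_i=\frac{1+xl_i[[x]]}{1+xk_i[[x]]},\qquad\text{and}\qquad U(B)=U(\Rbar)\times(1+xB).
\]
The Chinese Remainder Theorem, applied to each coefficient, shows that $\partial'(1+xB)=\bigoplus Z_i$. So the left vertical map is an isomorphism as well, and hence so is $G\to G'$.

Identify $G'$ with $G$. Since $Z_i$ maps to zero, the image of $W_i'$ in $G$ is $H_i$. The class of $(1,0)_i$ is still $\gamma_i$, and by Lemma \ref{primes} every class contains a prime $QB\in\cP'$. With \eqref{effective ps}, these are all the facts used in the proof of Lemma \ref{transfer}. That proof now gives $\cL(A)=\cL(\cB)=\cL(R)$.
\end{proof}

\section{Results for Several Variables}

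We turn to the cases not covered by Theorem \ref{same}. In this section and the next, $R$ need not be an order, and $K$ denotes its quotient field.

Let $\gamma_1,\dots,\gamma_r$ be a sequence with sum zero in an abelian group. Call a subset $E\subseteq\{1,\dots,r\}$, possibly empty, \term{zero-sum} if $\sum_{i\in E}\gamma_i=0$. The set of lengths of the sequence consists of all $m$ such that it can be partitioned into $m$ minimal zero-sum sequences. Given ring elements $F_1,\dots,F_r$, we abbreviate $F_E=\prod_{i\in E}F_i$.

Our source of sets of lengths is a theorem of Kainrath. For other domains which are not Krull and have a full system of sets of lengths, see \cite{cfw} and the references there.

\begin{lemma}\label{kainrath}
\cite{kainrath} Let $\Gamma$ be an infinite abelian group. Every finite nonempty subset of $\{2,3,4,\dots\}$ is the set of lengths of some zero-sum sequence in $\Gamma$.
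\end{lemma}

\begin{lemma}\label{realize}
Let $T$ be a domain and $\gamma_1,\dots,\gamma_r$ a zero-sum sequence with set of lengths $L$. Suppose that a nonzero $f_E\in T$ is given for each zero-sum set $E$, and that:
\begin{enumerate}
\item $f_E$ is a unit if and only if $E$ is empty;
\item $f_{E\cup E'}$ is an associate of $f_Ef_{E'}$ whenever $E$ and $E'$ are disjoint;
\item every divisor of $f_E$ in $T$ is an associate of $f_{E'}$ for some zero-sum $E'\subseteq E$.
\end{enumerate}
Then $\ell_T(f_{\{1,\dots,r\}})=L$.
\end{lemma}

\begin{proof}
By (1) and (2), a partition of $E$ into $m$ nonempty zero-sum sets $E_j$ gives a factorization of $f_E$ into $m$ nonunits associated to the $f_{E_j}$. Conversely, suppose that $f_E$ is a product of $m$ nonunits. By (3), the first is an associate of some $f_{E_1}$ with $E_1\subseteq E$. By (2), the product of the others is an associate of $f_{E\setminus E_1}$. By induction, the factorization comes from a partition of $E$. In particular, $f_E$ is irreducible exactly when $E$ indexes a minimal zero-sum sequence, and the result follows.
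\end{proof}

As in \cite{co1}, we will exploit monic polynomials which factor over $\Rbar$ but not over $R$. The next lemma produces an infinite group from them. The one after it, the Weierstrass preparation theorem, lets us pass from power series to polynomials.

\begin{lemma}\label{monic}
Let $T\subseteq S$ be an integral extension of nonzero commutative rings.
\begin{enumerate}
\item For each monic $g\in S[z]$, there is a monic $g'\in S[z]$ with $gg'\in T[z]$.
\item Let $t\in S$ and $1\leq i<j$. If $(z^i-t)a=(z^j-t)b$ for some monic $a,b\in T[z]$, then $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $z$ in $S[z]/(g)$ is integral over $S$, hence over $T$. So $g$ divides a monic polynomial in $T[z]$, which proves (1). In (2), we have $t(a-b)=z^ia-z^jb\in T[z]$. Since $\deg a>\deg b$, the leading coefficient of $a-b$ is $1$, and so $t\in T$.
\end{proof}

\begin{lemma}\label{weierstrass}
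\cite{omalley,elliott} Let $C$ be a commutative ring which is complete and separated with respect to an ideal $\fa$. Suppose that the image of $f\in C[[x]]$ in $(C/\fa)[[x]]$ is $x^d$ times a unit. Then $f$ is a unit multiple of a unique monic polynomial $f^*\in C[x]$ of degree $d$ with $f^*\equiv x^d\pmod{\fa}$.
\end{lemma}

\begin{theorem}\label{several}
Let $R$ be any integral domain which is not integrally closed, and let $n\geq2$. Then $\cL(R[[x_1,\dots,x_n]])$ is full.
\end{theorem}

\begin{proof}
Choose $t\in\Rbar\setminus R$, put $S=R[t]$, and choose a nonzero $c\in R$ with $cS\subseteq R$. Consider the quotient of $K(z)^\times$ by the subgroup generated by the monic polynomials of $R[z]$. By Lemma \ref{monic}, the classes of the monic polynomials of $S[z]$ form a subgroup $\Gamma$, and the classes of the polynomials $z^j-t$ are distinct. So $\Gamma$ is infinite. By uniqueness of division by a monic polynomial, a monic $g\in S[z]$ has class zero if and only if $g\in R[z]$.

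Let $L\subseteq\{2,3,\dots\}$ be finite and nonempty. By Lemma \ref{kainrath}, there are monic $g_1,\dots,g_r\in S[z]$ whose classes form a zero-sum sequence with set of lengths $L$. After multiplying by $z^2$, we may assume that each $d_i=\deg g_i$ is at least $2$. Write $x=x_1$ and $y=x_2$, and define
\[
F_i=y^{d_i}g_i(x/y)+cy\in S[x,y].
\]
As a polynomial in $x$ over the unique factorization domain $K[[x_2,\dots,x_n]]$, each $F_i$ is monic and Eisenstein at $y$. It is therefore prime in $K[[x_2,\dots,x_n]][x]$. Moreover, $F_E$ is congruent to the homogenization of $g_E$ modulo $cS[x,y]\subseteq R[x,y]$. Hence $F_E$ has coefficients in $R$ if and only if $g_E$ does, that is, if and only if $E$ is zero-sum.

We apply Lemma \ref{realize} with $f_E=F_E$. Its first two conditions are clear. Let $C=R[[x_2,\dots,x_n]]$, which is complete and separated with respect to $\fa=(x_2,\dots,x_n)$. Suppose that $E$ is zero-sum and $F_E=ab$ in $C[[x]]$. Modulo $\fa$, the polynomial $F_E$ is a power of the prime element $x$ of $R[[x]]$. So Lemma \ref{weierstrass} applies to $a$ and $b$, and its uniqueness statement gives $F_E=a^*b^*$. Since $a^*$ is monic and the $F_i$ are monic primes, $a^*=F_{E'}$ for some $E'\subseteq E$. As $a^*\in C[x]$, the set $E'$ is zero-sum. This is the third condition, so $L$ is a set of lengths.
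\end{proof}

\section{Noetherian Domains which are not Prime-Sharing}

In one variable there is no prime $y$ at which to apply Eisenstein's criterion, and we must use the primes of $\Rbar$ instead. This requires three more lemmas.

For $f\in T[[x]]$ and a prime $\fq$ of $T$, let $o_\fq(f)$ be the order of the image of $f$ in $(T/\fq)[[x]]$. Then $o_\fq(fg)=o_\fq(f)+o_\fq(g)$. Call $f$ \term{primitive} if its coefficients generate the unit ideal, or equivalently if every $o_\fq(f)$ is finite. Products and divisors of primitive series are primitive. By lying over, primitivity is unchanged on passing to an integral extension of $T$.

\begin{lemma}\label{regular}
Let $T$ be a Noetherian ring, $N$ a finitely generated $T$-module, and $a\in T[[x]]$ primitive. Then multiplication by $a$ is injective on $N[[x]]$.
\end{lemma}

\begin{proof}
The module $N$ has a finite filtration with quotients of the form $T/\fq$, where $\fq$ is prime. So $N[[x]]$ has a finite filtration whose quotients are the domains $(T/\fq)[[x]]$, and $a$ is nonzero in each of them.
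\end{proof}

The following is the power series form of Dumas' irreducibility criterion \cite{dumas}.

\begin{lemma}\label{dumas}
Let $V$ be a discrete valuation ring with normalized valuation $v$ and maximal ideal $Q$. Let $F=\sum a_jx^j\in V[[x]]$, and suppose that $m=v(a_0)$ and $N=o_Q(F)$ are relatively prime positive integers. If $Nv(a_j)+mj\geq Nm$ for every $j$, then $F$ is prime in $V[[x]]$.
\end{lemma}

\begin{proof}
The Gauss valuation $\nu(\sum b_jx^j)=\min_j(Nv(b_j)+mj)$ is additive on products, and $\nu(F)=Nm$. Suppose that $F=gh$ with $g$ and $h$ nonunits, and put $m'=v(g(0))$ and $N'=o_Q(g)$. Then $0<m'<m$. We have $\nu(g)\leq Nm'$ and $\nu(h)\leq N(m-m')$, so $\nu(g)=Nm'$. Likewise $\nu(g)\leq mN'$ and $\nu(h)\leq m(N-N')$, so $\nu(g)=mN'$. Then $m$ divides $m'$, a contradiction. Thus $F$ is irreducible in the unique factorization domain $V[[x]]$.
\end{proof}

We will use two standard facts, for which see \cite[Chapters 4 and 6]{hs}. The integral closure of a Noetherian domain is a Krull domain (the Mori--Nagata theorem), and every Noetherian local domain is dominated by a discrete valuation ring. The next lemma allows us to avoid assuming that the integral closure is a finite module.

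\begin{lemma}\label{descent}
Let $S$ be a Noetherian domain, and let $F,a,b\in S[[x]]$ with $F$ primitive and $F\mid ab$. If the ideal of $\Sbar[[x]]$ generated by $F$ and $b$ contains a nonzero constant, then $F\mid a$ in $S[[x]]$.
\end{lemma}

\begin{proof}
We first show that $FS[[x]]+bS[[x]]$ contains a nonzero constant. If not, it is contained in a prime $\mathfrak P$ of $S[[x]]$ with $\mathfrak P\cap S=0$. The image $\xi$ of $x$ lies in every maximal ideal of the Noetherian domain $S[[x]]/\mathfrak P$. This domain therefore embeds in a complete discrete valuation ring $V$ whose maximal ideal contains $\xi$.

The resulting map $S[[x]]\to V$ is evaluation at $\xi$, because the two maps agree modulo every power of $\xi$. Since $S$ embeds in the integrally closed domain $V$, so does $\Sbar$, and evaluation at $\xi$ extends to $\Sbar[[x]]$. This extension kills $F$ and $b$ but no nonzero constant, contrary to hypothesis.

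Now let $\delta$ be a nonzero constant in $FS[[x]]+bS[[x]]$. Then $\delta a=Fh$ for some $h\in S[[x]]$. Lemma \ref{regular}, applied to $S/\delta S$, gives $h\in\delta S[[x]]$. Hence $F\mid a$.
\end{proof}

\begin{theorem}\label{one}
Let $R$ be a Noetherian domain which is not prime-sharing. Then $\cL(R[[x]])$ is full.
\end{theorem}

\begin{proof}
Choose a maximal ideal $P$ of $\Rbar$ and an element $t\in P\setminus R_\fm$, where $\fm=R\cap P$. The module $(R+Rt)/R$ has nonzero localization at $\fm$, so it has an associated prime $\fp\subseteq\fm$. After replacing $t$ by an element of $Rt$, we may assume that $\{\alpha\in R:\alpha t\in R\}=\fp$. We still have $t\in P\setminus R_\fm$.

Put $S=R[t]$ and $J=(R:S)$. Then $0\neq J\subseteq\fp$, and $J_\fq=R_\fq=S_\fq$ for every prime $\fq$ of $R$ not containing $\fp$. For $c\in R$, let $Z(c)$ be the set of primes of $R$ containing $c$. Since $R$ is Noetherian, we may choose a nonzero $c\in J$ for which $Z(c)$ is minimal. Let $\cQ$ be the finite nonempty set of height one primes of the Krull domain $\Rbar$ which contain $c$, and put
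\[M=2\prod_{Q\in\cQ}v_Q(c).\]

\medskip\noindent\emph{Step 1: an infinite group.}
Consider the multiplicative group of the quotient field of $S[[x]]$, modulo the subgroup generated by $U(S[[x]])$ and the primitive elements of $R[[x]]$. We write this group additively and denote the class of $f$ by $[f]$. Lemma \ref{regular}, applied to $S/R$, shows that
\begin{equation}\label{saturated}
a\in R[[x]]\text{ primitive},\quad b\in S[[x]],\quad ab\in R[[x]]\quad\implies\quad b\in R[[x]].
\end{equation}
Consequently, a primitive $f\in S[[x]]$ has $[f]=0$ if and only if $f\in R[[x]]\cdot U(S[[x]])$.

By Lemma \ref{monic}(1), the classes of the monic polynomials in $S[x^M]$ form a subgroup $\Gamma$. To prove that $\Gamma$ is infinite, it suffices to show that the classes $[x^j-t]$, $j\geq1$, are distinct. Suppose that
\[(x^i-t)a=(x^j-t)bu,\]
where $i<j$, the series $a,b\in R[[x]]$ are primitive, and $u\in U(S[[x]])$. Let $P'$ be a prime of $S$ over $\fm$. Applying $o_{P'}$, we see that $o_\fm(a)-o_\fm(b)$ equals $j-i$ if $t\in P'$ and equals $0$ otherwise. Since $t\in P\cap S$, it follows that $t$ lies in every such $P'$.

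Let $\widehat R$ be the $\fm$-adic completion of $R$. By what we have just shown, $\widehat S=\widehat R\otimes_RS=\widehat R[t]$ is a complete local ring whose maximal ideal contains $t$. As $\widehat R$ is faithfully flat over $R_\fm$, we have $\widehat R\subseteq\widehat S$ and $t\notin\widehat R$. Apply Lemma \ref{weierstrass} to $a$ and $b$ over $\widehat R$, and then its uniqueness statement over $\widehat S$. This gives $(x^i-t)a^*=(x^j-t)b^*$ with $a^*,b^*\in\widehat R[x]$ monic, contradicting Lemma \ref{monic}(2). Thus $\Gamma$ is infinite.

\medskip\noindent\emph{Step 2: the polynomials $F_i$.}
Let $L\subseteq\{2,3,\dots\}$ be finite and nonempty. By Lemma \ref{kainrath}, there are monic $g_1,\dots,g_r\in S[x^M]$ whose classes form a zero-sum sequence with set of lengths $L$. Let $d=\sum\deg g_i$. Choose integers $N_i\equiv1\pmod M$ with $N_i>2^iMd+N_1+\dots+N_{i-1}$, and define
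\[F_i=c^{2^i}+x^{N_i}g_i\in S[x].\]
Write $N(E)=\sum_{i\in E}N_i$. By the choice of the $N_i$, we have $|N(E)-N(E')|>d$ whenever $E\neq E'$. The $F_i$ have the following three properties.

(a) $[F_i]=[g_i]$. Indeed, choose a monic $g_i'\in S[x]$ with $g_ig_i'\in R[x]$. Since $c\in J$, the monic polynomial $F_ig_i'$ also lies in $R[x]$. So both classes equal $-[g_i']$.

(b) For $Q\in\cQ$, the $F_i$ are pairwise non-associate primes of $\Rbar_Q[[x]]$. To see this, we apply Lemma \ref{dumas} with $m=2^iv_Q(c)$ and $N=N_i+o_Q(g_i)$. As $g_i\in S[x^M]$, we have $N\equiv1\pmod M$, so $\gcd(m,N)=1$. The required inequality is trivial unless $N_i\leq j<N$. For such $j$, the coefficient of $x^j$ lies in $Q$, and $m(N-j)\leq2^iMd<N$. So $F_i$ is prime. The $F_i$ are non-associate because their constant terms have different valuations.

(c) If $E'$ and $E''$ are disjoint, the ideal of $\Rbar[[x]]$ generated by $F_{E'}$ and $F_{E''}$ contains a nonzero constant. Indeed, let $h$ be their monic greatest common divisor in $K[x]$. Since $\Rbar$ is integrally closed, $h$ lies in $\Rbar[x]$ and divides both polynomials there. By (b), $h$ is a unit of $\Rbar_Q[[x]]$ for $Q\in\cQ$. The same holds at every other height one prime $Q$, since the $F_i$ are then units. So $h\in U(\Rbar[[x]])$, and (c) follows by clearing denominators in a B\'ezout identity for $h$.

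\medskip\noindent\emph{Step 3: divisors of $F_E$, locally.}
Let $E\subseteq\{1,\dots,r\}$, and suppose that $F_E=ab$ with $a\in R[[x]]$ and $b\in S[[x]]$. By (b), for each $Q\in\cQ$ there is a unique $E_Q\subseteq E$ such that $a$ is an associate of $F_{E_Q}$ in $\Rbar_Q[[x]]$. Then $b$ is an associate of $F_{E\setminus E_Q}$ in that ring.

Fix $\fq\in Z(c)$. Since $c$ is a nonunit of the Krull domain $\Rbar_\fq$, some $Q\in\cQ$ satisfies $R\cap Q\subseteq\fq$. For any such $Q$, going up provides a prime $Q'\supseteq Q$ of $\Rbar$ lying over $\fq$. We have
\begin{gather*}
o_{Q'}(a)\geq o_Q(a)\geq N(E_Q),\qquad o_{Q'}(b)\geq o_Q(b)\geq N(E\setminus E_Q),\\
o_{Q'}(a)+o_{Q'}(b)=o_{Q'}(F_E)\leq N(E)+d.
\end{gather*}
Because $a$ has coefficients in $R$, we also have $o_{Q'}(a)=o_\fq(a)$. Hence
\[N(E_Q)\leq o_\fq(a)\leq N(E_Q)+d.\]
At most one subset of $E$ satisfies these inequalities. So $E_Q$ is the same for all $Q\in\cQ$ with $R\cap Q\subseteq\fq$, and we denote it by $E(\fq)$. It is immediate that $E(\fq)=E(\fq')$ whenever $\fq\subseteq\fq'$ in $Z(c)$.

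Put $u=a/F_{E(\fq)}\in K[[x]]$. This is a unit of $\Rbar_Q[[x]]$ for every height one prime $Q$ with $R\cap Q\subseteq\fq$. For $Q\in\cQ$ this holds by the definition of $E(\fq)$, and for $Q\notin\cQ$ both $a$ and $F_{E(\fq)}$ are units. Therefore $u\in U(\Rbar_\fq[[x]])$.

Now $b=u^{-1}F_{E\setminus E(\fq)}$, so by (c) we may apply Lemma \ref{descent} over $S_\fq$ with $F=F_{E(\fq)}$. It gives $u\in S_\fq[[x]]$. The constant term of $u$ is a unit in the integral extension $\Rbar_\fq$, and hence in $S_\fq$. Thus
\begin{equation}\label{local}
a\in F_{E(\fq)}\cdot U(S_\fq[[x]])\qquad\text{for every }\fq\in Z(c).
\end{equation}

\medskip\noindent\emph{Step 4: divisors of $F_E$, globally.}
For $\fq\in Z(c)$, let $\lambda(\fq)=\sum_{i\in E(\fq)}2^i$. Taking constant terms in \eqref{local} gives $a(0)S_\fq=c^{\lambda(\fq)}S_\fq$. We claim that $\lambda$ is constant on $Z(c)$.

If it is not, then its minimum or its maximum is a number $\lambda_0\neq\lambda(\fp)$. Put $c'=a(0)/c^{\lambda_0}$ if $\lambda_0$ is the minimum, and $c'=c^{\lambda_0}/a(0)$ if it is the maximum. Then
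\[
c'S_\fq=c^{|\lambda(\fq)-\lambda_0|}S_\fq\quad\text{for }\fq\in Z(c),\qquad c'S_\fq=S_\fq\quad\text{for }\fq\notin Z(c).
\]
If $\fq\supseteq\fp$, then $\lambda(\fq)=\lambda(\fp)\neq\lambda_0$, so $c'\in cS_\fq\subseteq J_\fq$. If $\fq\not\supseteq\fp$, then $c'\in S_\fq=J_\fq$. Hence $c'$ is a nonzero element of $J$. But $Z(c')=\{\fq\in Z(c):\lambda(\fq)\neq\lambda_0\}$ is properly contained in $Z(c)$, contradicting the choice of $c$.

So $\lambda$ is constant. By uniqueness of binary expansions, all of the $E(\fq)$ are equal to a single set $E'\subseteq E$. Then $a/F_{E'}$ is a unit of $S_\fq[[x]]$ for every prime $\fq$ of $R$: this is \eqref{local} if $c\in\fq$, and otherwise both $a$ and $F_{E'}$ are units. Therefore $a\in F_{E'}\cdot U(S[[x]])$.

\medskip\noindent\emph{Step 5: conclusion.}
If $E$ is zero-sum, then $[F_E]=0$ by (a), so we may choose $f_E\in R[[x]]\cap F_E\cdot U(S[[x]])$. Since $c$ is a nonunit, $f_E$ is a unit exactly when $E$ is empty. By \eqref{saturated}, primitive elements of $R[[x]]$ which are associates in $S[[x]]$ are associates in $R[[x]]$. Thus the first two conditions of Lemma \ref{realize} hold.

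If $a$ divides $f_E$ in $R[[x]]$, then Steps 3 and 4 give $a\in F_{E'}\cdot U(S[[x]])$ for some $E'\subseteq E$. Then $[F_{E'}]=[a]=0$, so $E'$ is zero-sum and $a$ is an associate of $f_{E'}$ in $R[[x]]$. This is the third condition, and so $L\in\cL(R[[x]])$.
\end{proof}

\section{Elasticity and Half-Factorial Orders}

Every order and every number of variables is now accounted for.

\begin{theorem}\label{main}
Let $R$ be an order in a number field, let $n\geq1$, and put $A=R[[x_1,\dots,x_n]]$.
\begin{enumerate}
\item If $R=\Rbar$, or if $n=1$ and $R$ is prime-sharing, then $\cL(A)=\cL(R)$ and
\[\rho(A)=\rho(R)=\max\{1,D^*(R)/2\}.\]
\item In every other case, each finite nonempty subset of $\{2,3,4,\dots\}$ is the set of lengths of an element of $A$. In particular, $\rho(A)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part combines Theorems \ref{formula} and \ref{same}. The second is Theorem \ref{one} when $n=1$ and Theorem \ref{several} when $n\geq2$.
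\end{proof}

Our first consequence contains the equality of elasticities in \cite[Theorem 4.5]{cm}, together with its converse and the common value.

\begin{corollary}\label{converse}
Let $R$ be an order in a number field and $n\geq1$. Then
\[
\rho(R[[x_1,\dots,x_n]])\geq\rho(\Rbar[[x_1,\dots,x_n]])=\max\{1,D(\Cl(\Rbar))/2\}.
\]
Equality holds if and only if $R=\Rbar$, or $n=1$ and $R$ is an associated order with radical conductor ideal.
\end{corollary}

\begin{proof}
The value for $\Rbar$ is given by Theorem \ref{main}. By that theorem and Lemma \ref{assoc}, it remains to consider a prime-sharing order $R$ with $n=1$, and to compare $\rho(R)$ with $\rho(\Rbar)$. In the notation of Section 3, Lemma \ref{assoc} says that $R$ is associated exactly when every $H_i$ is zero.

If every $H_i$ is zero, then $G\cong\Cl(\Rbar)$, and a sequence in Definition \ref{dstar} with $e\geq1$ must consist of the single term $0$. So $\max\{2,D^*(R)\}=\max\{2,D(G)\}$, and $\rho(R)=\rho(\Rbar)$.

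Now suppose that some $H_i$ is nonzero. Then $\Cl(\Rbar)$ is a proper quotient of $G$, so $D(G)>D(\Cl(\Rbar))$ (see \cite[Lemma 3.3]{cm}). If $D(G)\geq3$, this gives $\rho(R)\geq D(G)/2>\rho(\Rbar)$. Otherwise $G=H_i$ has order $2$ and $\rho(\Rbar)=1$. In that case $\gamma_i\in H_i$, so $i$ is principal, and the minimal zero-sum sequence of length $2$ shows that $\rho(R)\geq3/2$.
\end{proof}

\begin{corollary}\label{hfd}
Let $R$ be an order in a number field with conductor ideal $I$. The following are equivalent.
\begin{enumerate}
\item $R[[x]]$ is an HFD.
\item $R$ is an HFD and $I$ is a radical ideal of $\Rbar$.
\item $R$ is an associated order, $I$ is a radical ideal of $\Rbar$, and $|\Cl(\Rbar)|\leq2$.
\end{enumerate}
For $n\geq2$, the ring $R[[x_1,\dots,x_n]]$ is an HFD if and only if $R=\Rbar$ and $|\Cl(\Rbar)|\leq2$.
\end{corollary}

\begin{proof}
A finite abelian group has Davenport constant at most $2$ exactly when its order is at most $2$. So Corollary \ref{converse} gives $1\iff3$ and the last statement. Theorem \ref{main} gives $1\implies2$. Finally, a half-factorial order is associated and has half-factorial integral closure \cite{rago}, so $2\implies3$ by \cite{carlitz}.
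\end{proof}

The sufficiency of these conditions was shown in \cite[Theorems 5.8 and 5.9]{cm}. On the side of necessity, Theorems \ref{several} and \ref{one} immediately give the following statement about more general domains.

\begin{corollary}
Let $R$ be an integral domain. If $R[[x,y]]$ is an HFD, then $R$ is integrally closed. If $R$ is Noetherian and $R[[x]]$ is an HFD, then for every maximal ideal $\fm$ of $R$, the ring $\Rbar_\fm$ is local with maximal ideal $\fm R_\fm$.
\end{corollary}

We close with examples of both cases of Theorem \ref{main}.

\begin{example}
Let $\alpha$ be a root of $z^3+4z-1$, let $P$ be the prime $(3,2+2\alpha+\alpha^2)$ of $\bZ[\alpha]$, and let $R=\bZ+P^2$. It is shown in \cite[Section 6]{cm} that $R$ is an HFD with conductor $P^2$ and that $R[[x]]$ is not an HFD. Since $P^2$ is not radical, $\cL(R[[x]])$ is in fact full. Adjoining one variable thus takes the elasticity from $1$ to $\infty$. The same jump occurs between $\bZ[\sqrt{-3}][[x]]$ and $\bZ[\sqrt{-3}][[x,y]]$.
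\end{example}

\begin{example}
Let $R=\bZ[21\sqrt{-1}]$, which is prime-sharing by Example \ref{quadratic}. Here $P_1=3\Rbar$ and $P_2=7\Rbar$, so both indices are principal. The groups $W_1$ and $W_2$ are cyclic of orders $4$ and $8$, and the unit $\sqrt{-1}$ has order $2$ in each. Since $\Cl(\Rbar)$ is trivial,
\[
G\cong(\bZ/4\bZ\oplus\bZ/8\bZ)/\bZ(2,4)\cong\bZ/2\bZ\oplus\bZ/8\bZ,
\]
and $D(G)=9$. Let $g\in H_1$ and $h\in H_2$ be the images of $(1,0)$ and $(0,1)$. Then $h$ has order $8$ and $g\notin\bZ h$. So $g$, seven copies of $h$, and $h-g$ form a minimal zero-sum sequence with $r=9$ and $e=2$. Hence
\[\rho(R[[x]])=\rho(R)=\tfrac{11}{2}.\]
This exceeds $(D(G)+1)/2$, the largest value possible for a prime conductor.
\end{example}

\begin{thebibliography}{99}

\bibitem{ad} D.~F. Anderson and D.~E. Dobbs. Pairs of rings with the same prime ideals. \emph{Canad. J. Math.}, 32:362--384, 1980.

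\bibitem{carlitz} L. Carlitz. A characterization of algebraic number fields with class number two. \emph{Proc. Amer. Math. Soc.}, 11:391--392, 1960.

\bibitem{cfw} G.~W. Chang, V. Fadinger, and D. Windisch. Semigroup rings as weakly Krull domains. arXiv:2201.09537, 2022.

\bibitem{claborn} L. Claborn. Note generalizing a result of Samuel's. \emph{Pacific J. Math.}, 15:805--808, 1965.

\bibitem{co1} J. Coykendall. A characterization of polynomial rings with the half-factorial property. In \emph{Factorization in Integral Domains}, Lecture Notes in Pure and Appl. Math. 189, pages 291--294. Dekker, 1997.

\bibitem{co2} J. Coykendall. Extensions of half-factorial domains: a survey. In \emph{Arithmetical Properties of Commutative Rings and Monoids}. Chapman \& Hall/CRC, 2005.

\bibitem{cm} J. Coykendall and G. Moles. Elasticity in orders of an algebraic number field with radical conductor ideal and their rings of formal power series. arXiv:2505.01668, 2025.

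\bibitem{dumas} G. Dumas. Sur quelques cas d'irr\'eductibilit\'e des polynomes \`a coefficients rationnels. \emph{J. Math. Pures Appl. (6)}, 2:191--258, 1906.

\bibitem{elliott} J. Elliott. Factoring formal power series over principal ideal domains. \emph{Trans. Amer. Math. Soc.}, 366:3997--4019, 2014.

\bibitem{ghk} A. Geroldinger and F. Halter-Koch. \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}. Chapman \& Hall/CRC, 2006.

\bibitem{gkr} A. Geroldinger, F. Kainrath, and A. Reinhart. Arithmetic of seminormal weakly Krull monoids and domains. \emph{J. Algebra}, 444:201--245, 2015.

\bibitem{hk} F. Halter-Koch. Elasticity of factorizations in atomic monoids and integral domains. \emph{J. Th\'eor. Nombres Bordeaux}, 7:367--385, 1995.

\bibitem{hs} C. Huneke and I. Swanson. \emph{Integral Closure of Ideals, Rings, and Modules}. Cambridge University Press, 2006.

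\bibitem{kainrath} F. Kainrath. Factorization in Krull monoids with infinite class group. \emph{Colloq. Math.}, 80:23--30, 1999.

\bibitem{km1} J. Kettinger and G. Moles. Elasticity of orders with prime conductor. arXiv:2504.17957, 2025.

\bibitem{km2} J. Kettinger and G. Moles. Elasticity of orders from the $S$-relative Davenport constant: an arithmetic application of a number-theoretic investigation. arXiv:2605.17595, 2026.

\bibitem{mo} P. Malcolmson and F. Okoh. Power series extensions of half-factorial domains. \emph{J. Pure Appl. Algebra}, 213:493--495, 2009.

\bibitem{ms} G. Moles and J. Swanson. (Locally) associated subrings in polynomial and power series extensions. arXiv:2608.07741, 2026.

\bibitem{narkiewicz} W. Narkiewicz. A note on elasticity of factorizations. \emph{J. Number Theory}, 51:46--47, 1995.

\bibitem{neukirch} J. Neukirch. \emph{Algebraic Number Theory}. Springer, 1999.

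\bibitem{omalley} M. O'Malley. On the Weierstrass preparation theorem. \emph{Rocky Mountain J. Math.}, 2:265--273, 1972.

\bibitem{rago} B. Rago. A characterization of half-factorial orders in algebraic number fields. arXiv:2304.08099, 2023.

\end{thebibliography}
\end{document}
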